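# Ordered Logics with Fixed Points: Finite Models and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the ordered, fluted and forward fragments of first-order logic, atoms list their variables in the order of quantification. These logics are decidable and have the finite model property. We determine what happens to both properties when least and greatest fixed points are added.

We first prove that the finite model property survives. This holds for relations and fixed points of every arity, with arbitrary alternation, and in the presence of equality and counting quantifiers. The proof rests on a well-quasi-order on the tuples of a model.

We then prove that decidability does not survive. Satisfiability is r.e.-complete, already for the modal μ-calculus with one accessibility relation and its complement. Finally, we isolate the cause. Without equality and counting, satisfiability is decidable, and Tower-complete, as long as no least fixed point recurses through a universal quantifier.

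## 1 Introduction

Modal logic has several decidable generalisations inside first-order logic. They include the two-variable fragment $\mathsf{FO}^2$, the guarded fragment [1], the guarded negation fragment [2] and the *ordered logics*. The last family consists of the ordered fragment $\mathsf L_{\sf pre}$, the fluted fragment $\mathsf L_{\sf suf}$, the forward fragment $\mathsf L_{\sf inf}$ and their guarded versions. Bednarczyk and Jaakkola [3] began the study of its model theory, asking how much of the good behaviour of modal logic it retains. They settled expressive power and Craig interpolation, and Ding [4] has since studied preservation and definability.

A classical test of such behaviour is the addition of recursion. The modal μ-calculus

- **(A)** has the *Finite Model Property* (FMP) [10], and
- **(B)** has a decidable satisfiability problem [18].

The fixed-point extensions of the guarded and guarded negation fragments keep (B) but lose (A) [9, 2]. The fixed-point extension of $\mathsf{FO}^2$ loses both [8]. For the fluted and forward fragments we know of no earlier answer to either question. Tree automata, which handle the guarded logics, do not apply directly, since a fluted sentence may constrain all pairs of elements.

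Informally, a fixed-point formula is *forward* if the arguments of each atom are consecutive variables $x_ix_{i+1}\dots x_j$, where the index of a variable is its quantifier depth. Here are three examples.

1. The relation $R$ has no infinite path. We call this sentence $\mathrm{WF}(R)$:
$$\forall x_1\,[\mu X x_1.\ \forall x_2\,(R(x_1x_2)\to X(x_2))](x_1).$$
2. From every street one can reach a motorway by legal turns:
$$\forall x_1x_2\,\big(\mathrm{street}(x_1x_2)\to[\mu Xx_1x_2.\ \mathrm{motorway}(x_1x_2)\vee\exists x_3\,(\mathrm{turn}(x_1x_2x_3)\wedge X(x_2x_3))](x_1x_2)\big).$$
3. The following sentence has models of every finite size and, by Ramsey's theorem, no infinite model:
$$\mathrm{WF}(V)\wedge \mathrm{WF}(W)\wedge\forall x_1x_2\,(x_1=x_2\vee V(x_1x_2)\vee W(x_1x_2)).$$

In contrast, $\mathrm{WF}(R)\wedge\forall x_1\exists x_2\,R(x_2x_1)$ is not forward, because its last atom is reversed. This sentence is satisfiable and has only infinite models.

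### 1.1 Our results

We show that the fluted and forward fragments behave in the opposite way to the guarded fragment: with fixed points they keep (A) and lose (B).

In Section 3 we prove that **forward fixed-point logic has the FMP**, even with equality and counting (Theorem 2). This covers the fixed-point extensions of all the logics of [3]. It is a common generalisation of the FMP for the μ-calculus [10], for the hybrid μ-calculus [19] and for the fluted fragment with counting [15]. By the last example above, a single reversed atom makes it false.

In Section 4.1 we prove that **satisfiability is nevertheless undecidable** (Theorem 7). Two variables and well-foundedness assertions suffice. So does the μ-calculus over one relation and its complement. For comparison, propositional dynamic logic (PDL) with complements of atomic programs is ExpTime-complete [11]. The undecidability results of [8] concern logics with converse and without the FMP, so they do not apply here.

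In Section 4.2 we show that **decidability returns** when the recursion pattern of $\mathrm{WF}(R)$, a least fixed point passing through a universal quantifier, is forbidden (Theorem 9).

Several ideas are borrowed. Kozen [10] obtained finite models for the μ-calculus by well-quasi-ordering ordinal annotations. In our setting a tuple cannot be replaced on its own, since it overlaps with other tuples. We therefore compare tuples together with all their left extensions, in the spirit of the variable reduction of [16]. That this comparison is a well-quasi-order follows by an argument from Nash-Williams' theory of better-quasi-orders [12]. Our treatment of detours in games follows Vardi [20]. Section 4.1 uses auxiliary linear orders to express adjacency, in the spirit of Otto [13]. Section 4.2 extends filtration for continuous fixed points [6, 17] to higher arities.

## 2 Preliminaries

Vocabularies are relational and domains are non-empty.

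**Tuples and words.** We identify tuples with words and write $\epsilon$ for the empty word. A relation or partial function on $A^j$ is applied to a longer word by applying it to the last $j$ letters.

**Logics.** A formula of $\mathsf L_{\sf inf}$ of level $n$ is a Boolean combination of atoms $R(x_i\dots x_j)$ and of formulae $\exists x_{j+1}\psi$, $\forall x_{j+1}\psi$, where $j\le n$ and $\psi$ has level $j+1$. The logic $\mu\mathsf L_{\sf inf}$ also allows $R$ to be a relation variable $X$, or an expression $[\mu Xx_1\dots x_k.\psi]$ or $[\nu Xx_1\dots x_k.\psi]$ with $\psi$ of level $k$ and positive in $X$. Thus fixed points have no parameters, as in guarded fixed-point logic. The logic $\mu\mathsf C_{\sf inf}$ further allows atoms $x_i=x_{i+1}$ and counting quantifiers.

We work in negation normal form and without individual variables:
$$\varphi::=R\mid\neg R\mid X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\exists^{\ge k}\varphi\mid\forall^{<k}\varphi\mid\mathsf{drop}\,\varphi\mid\mu X.\varphi\mid\nu X.\varphi .$$
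Here $k\ge1$, and $R$ may be equality. We write $\exists$ for $\exists^{\ge1}$ and $\forall$ for $\forall^{<1}$. A set $C\subseteq A$ is *$\exists^{\ge k}$-large* if $|C|\ge k$, and *$\forall^{<k}$-large* if $|A\setminus C|<k$.

Each formula has an arity and is evaluated on words of at least that length.

- Literals and variables have the arity of their symbol. For $\wedge$ and $\vee$ we take the maximum.
- For a quantifier $Q$, we have $\mathsf{ar}(Q\varphi)=\max(\mathsf{ar}(\varphi)-1,0)$, and $w\models Q\varphi$ iff $\{c: wc\models\varphi\}$ is $Q$-large.
- We have $\mathsf{ar}(\mathsf{drop}\,\varphi)=\mathsf{ar}(\varphi)+1$, and $wc\models\mathsf{drop}\,\varphi$ iff $w\models\varphi$.
- In $\mu X.\varphi$ and $\nu X.\varphi$ we require $\mathsf{ar}(\varphi)\le\mathsf{ar}(X)$. These formulae have arity $\mathsf{ar}(X)$ and denote the least and the greatest fixed point.

For instance, at level $n$ the atom $R(x_i\dots x_j)$ becomes $\mathsf{drop}^{n-j}R$, and $\exists x_{j+1}$ becomes $\mathsf{drop}^{n-j}\exists$. A *sentence* has arity $0$ and no free relation variables. The fluted fixed-point logic $\mu\mathsf L_{\sf suf}$ is the part of $\mu\mathsf L_{\sf inf}$ without $\mathsf{drop}$.

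For binary $R$ and $\psi$ of arity at most $1$ we use the modalities
$$[R]\psi=\forall(\neg R\vee\psi),\quad\langle R\rangle\psi=\exists(R\wedge\psi),\quad[\overline R]\psi=\forall(R\vee\psi),\quad\langle\overline R\rangle\psi=\exists(\neg R\wedge\psi).$$
Thus $\mathrm{WF}(R)$ is $\forall\,\mu X.[R]X$.

### 2.1 Model-checking games

Fix a sentence $\varphi$ in which each relation variable is bound once. We count the variables among its subformulae. Its *width* $m$ is the least number $m\ge2$ that bounds the arities of all subformulae.

List the variables as $X_0,\dots,X_{d-1}$, outer ones first. The *priority* $\Omega(X_i)$ is $2i$ for a $\nu$-variable and $2i+1$ for a $\mu$-variable. All other subformulae have priority $2d$.

The game on a structure $\mathfrak A$ has positions $(\psi,w)$ with $|w|\ge\mathsf{ar}(\psi)$ and starts at $(\varphi,\epsilon)$.

- Eve chooses a disjunct, and Adam chooses a conjunct.
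- From $\mu X.\theta$ or $\nu X.\theta$ the play moves to $X$, and from $X$ to $\theta$.
- At $(Q\psi,w)$ Eve chooses a $Q$-large set $C$, Adam chooses $c\in C$, and the play moves to $(\psi,wc)$.
- From $(\mathsf{drop}\,\psi,wc)$ the play moves to $(\psi,w)$.

Only the last two kinds of move change the word. A player who cannot move loses. Eve wins at a literal iff it is true. She wins an infinite play iff the least priority that occurs infinitely often is even.

Forgetting the words turns these moves into a directed graph on subformulae. A subformula is *harmless* if it lies on no closed walk of this graph whose least priority is odd. In a play lost by Eve, harmless subformulae occur only finitely often.

A *rank* is a tuple of ordinals indexed by the odd numbers below $2d$. We write $\beta\preceq_p\alpha$ if, on the indices up to $p$, the rank $\beta$ is lexicographically at most $\alpha$, and strictly smaller when $p$ is odd. The relation $\preceq_{2d}$ is a well-order, which we denote by $\le$. Note that
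$$\gamma\preceq_q\beta\preceq_p\alpha\quad\text{implies}\quad\gamma\preceq_{\min(p,q)}\alpha.\tag{1}$$
Moreover, if $\alpha_{i+1}\preceq_{p_i}\alpha_i$ for all $i\in\mathbb N$, then the least value that occurs infinitely often among the $p_i$ is even.

Consider partial maps $r_\psi$ from $A^{\mathsf{ar}(\psi)}$ to ranks, one for each subformula $\psi$. Say that $(\psi',w')$ is *below* $(\psi,w)$ if $r_{\psi'}(w')$ is defined and $r_{\psi'}(w')\preceq_{\Omega(\psi)}r_\psi(w)$. The maps form a *ranking* if $r_\varphi(\epsilon)$ is defined and, whenever $r_\psi(w)$ is defined, the following hold.

- If $\psi$ is a literal, it is true at $w$.
- If $\psi$ is a disjunction, some successor of $(\psi,w)$ is below it.
- If $\psi=Q\psi'$, the set of $c$ with $(\psi',wc)$ below $(\psi,w)$ is $Q$-large.
- In all other cases, every successor of $(\psi,w)$ is below it.

We use the following standard fact.

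**Lemma 1.** *Eve wins the game on $\mathfrak A$ iff $\mathfrak A\models\varphi$. In that case $\mathfrak A$ has a ranking.*

The first claim is the correctness of the parity game for fixed-point logic [7]. The second is the existence of signatures, or progress measures, for the winner of a parity game [18, 5, 21]. It is applied to the equivalent game in which each position $(\psi,w)$ retains only the last $\mathsf{ar}(\psi)$ letters of $w$.

## 3 Finite models

**Theorem 2.** *Let $\varphi$ be a $\mu\mathsf C_{\sf inf}$-sentence and let $\mathfrak A\models\varphi$. There is a finite set $B_0\subseteq A$ such that every set $B$ with $B_0\subseteq B\subseteq A$ is the domain of a model of $\varphi$. In particular, $\mu\mathsf C_{\sf inf}$ has the FMP.*

The model on $B$ will not, in general, be a substructure of $\mathfrak A$. Throughout this section we fix $\varphi$, its width $m$, a model $\mathfrak A$ and a ranking $r$.

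### 3.1 Imitating a model

We begin with a criterion for another structure to satisfy $\varphi$. The *pattern* of a tuple $\bar a\in A^j$, for $j\le m$, records the length $j$ and the following data about symbols and subformulae of arity at most $j$:

- which relation symbols of $\varphi$, including equality if it occurs, hold at $\bar a$;
- which ranks $r_\psi(\bar a)$ are defined, in which case we call $\psi$ *ranked* in the pattern;
- which comparisons $r_{\psi'}(\bar a)\preceq_p r_\psi(\bar a)$ hold.

There are $2^{O(|\varphi|^3)}$ patterns. The pattern of a tuple determines the patterns of its suffixes.

**Definition 3.** An *imitation* in a structure $\mathfrak B$ assigns to each $\bar b\in B^{\le m}$ the pattern $P(\bar b)$ of some $|\bar b|$-tuple of $\mathfrak A$. It also assigns a rank $\rho_\psi(\bar b)$ to each $\psi$ that is ranked in $P(\bar b)$. The following must hold.

- **(suffixes)** $P(b\bar b)$ restricts to $P(\bar b)$, and $\rho_\psi(b\bar b)=\rho_\psi(\bar b)$ whenever the latter is defined.
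- **(atoms)** $P(\bar b)$ records exactly the atoms true at $\bar b$ in $\mathfrak B$.
- **(comparisons)** If $P(\bar b)$ records $r_{\psi'}\preceq_p r_\psi$, then $\rho_{\psi'}(\bar b)\preceq_p\rho_\psi(\bar b)$.
- **(quantifiers)** If $|\bar b|<m$ and $\psi=Q\psi'$ is ranked in $P(\bar b)$, then for a $Q$-large set of elements $c\in B$:
  - (a) there are $\bar a$ and $e$ in $\mathfrak A$ such that $\bar a$ has pattern $P(\bar b)$, $\bar ae$ has pattern $P(\bar bc)$, and $r_{\psi'}(\bar ae)\le r_\psi(\bar a)$;
  - (b) unless $\psi$ is harmless, $\rho_{\psi'}(\bar bc)\le\rho_\psi(\bar b)$.

**Lemma 4.** *If there is an imitation in $\mathfrak B$, then $\mathfrak B\models\varphi$.*

*Proof.* Extend $P$ and $\rho$ to longer words by using their last $m$ letters. Call $(\psi,w)$ *live* if $\psi$ is ranked in $P(w)$. Write $\psi'\preceq^w_p\psi$ if $P(w)$ records $r_{\psi'}\preceq_pr_\psi$. Since $P(w)$ is realised in $\mathfrak A$, these relations compose as in (1). The initial position is live, and live literals are true in $\mathfrak B$.

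We describe Eve's strategy at live positions $(\psi,w)$. At a disjunction she chooses a disjunct $\psi'$ with $\psi'\preceq^w_{2d}\psi$. At a quantifier she chooses the set given by (quantifiers), where $\bar b$ consists of the last $\min(|w|,m-1)$ letters of $w$. By the definition of a ranking, every move that keeps the word then leads to a live position $(\psi',w)$ with $\psi'\preceq^w_{\Omega(\psi)}\psi$.

Consider a play $(\psi_0,w_0),(\psi_1,w_1),\dots$ that follows this strategy. An interval of times $[s,t]$ is *level* if $|w_s|=|w_t|\le|w_i|$ for all $i\in[s,t]$. In that case $w_s=w_t$. The *priority* of an interval $[s,t]$ is the least priority among $\psi_s,\dots,\psi_{t-1}$, and is $2d$ if $s=t$.

*Claim. Each position $(\psi_t,w_t)$ is live. If $[s,t]$ is level and has priority $p$, then $\psi_t\preceq^{w_t}_p\psi_s$.*

We use induction on $t$. If the last move keeps the word, we apply (1). If it appends a letter, the new position is live by (a), and only the trivial level interval ends at $t$.

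Suppose that the last move leads from $(\mathsf{drop}\,\chi,wc)$ to $(\chi,w)$. Let $u$ be the time at which this letter $c$ was appended, by a move from $(Q\psi',w)$ to $(\psi',wc)$. The interval $[u+1,t-1]$ is level, say of priority $q$. By induction, $\mathsf{drop}\,\chi\preceq^{wc}_q\psi'$. Take $\bar a$ and $e$ from (a) for the move at time $u$. The tuple $\bar ae$ has pattern $P(wc)$, so in $\mathfrak A$ we have
$$r_\chi(\bar a)\ \le\ r_{\mathsf{drop}\,\chi}(\bar ae)\ \preceq_q\ r_{\psi'}(\bar ae)\ \le\ r_{Q\psi'}(\bar a).$$
Both $\chi$ and $Q\psi'$ have arity at most $|\bar a|$, and the pattern of $\bar a$ is a restriction of $P(w)$. Hence $(\chi,w)$ is live and $\chi\preceq^w_qQ\psi'$. This is the claim for $[u,t]$, whose priority is $q$. Every non-trivial level interval ending at $t$ is a level interval ending at $u$ followed by $[u,t]$. So (1) finishes the proof of the claim.

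By the claim, Eve wins every finite play. Suppose that she loses an infinite one. Call a time $t$ *stable* if no later word is shorter than $w_t$. There are infinitely many stable times. If $s<t$ are consecutive stable times, then either $[s,t]$ is level, or $t=s+1$ and a letter is appended.

Take $s$ so late that no harmless subformula occurs from time $s$ on, and let $p$ be the priority of $[s,t]$. Then
$$\rho_{\psi_t}(w_t)\preceq_p\rho_{\psi_s}(w_s).$$
In the first case this follows from the claim and (comparisons), and in the second from (b). Thus the least priority that occurs infinitely often is even, a contradiction. By Lemma 1, $\mathfrak B\models\varphi$. ∎

### 3.2 A well-quasi-order on tuples

We define a quasi-order $\sqsubseteq$ on $A^j$ for $j=m,m-1,\dots,1$. We put $\bar a\sqsubseteq\bar a'$ if

1. $\bar a$ and $\bar a'$ have the same pattern;
2. $r_\psi(\bar a)\le r_\psi(\bar a')$ for every $\psi$ ranked in that pattern; and
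3. in case $j<m$, for every $e'\in A$ there is $e\in A$ with $e\bar a\sqsubseteq e'\bar a'$.

In condition 3 the tuples are extended on the *left*, although quantifiers extend them on the right.

**Lemma 5.** *For $1\le j\le m$, every set $U\subseteq A^j$ has a finite basis, that is, a finite subset $U_0$ such that each member of $U$ is $\sqsubseteq$-above a member of $U_0$.*

*Proof.* We show the following by downward induction on $j$. Let $k\ge1$, let $N\subseteq\mathbb N$ be infinite, and let $f$ map the increasing $k$-tuples from $N$ to $A^j$. Then there are $n_0<\dots<n_k$ in $N$ with
$$f(n_0,\dots,n_{k-1})\sqsubseteq f(n_1,\dots,n_k).\tag{2}$$

Suppose that $f$ is a counterexample. By Ramsey's theorem we can shrink $N$ so that all values of $f$ have the same pattern. Shrinking again, we may assume that (2) always fails for the same reason. Either condition 2 always fails for one fixed $\psi$, or condition 3 always fails.

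In the first case, enumerate $N$ as $n_0<n_1<\cdots$. The ranks $r_\psi(f(n_i,\dots,n_{i+k-1}))$ decrease strictly with $i$, which is impossible.

In the second case $j<m$. For all $n_0<\dots<n_k$, choose $e'$ such that no $e$ satisfies
$$e\,f(n_0,\dots,n_{k-1})\sqsubseteq e'f(n_1,\dots,n_k),$$
and put $f'(n_0,\dots,n_k)=e'f(n_1,\dots,n_k)$. Now let $n_0<\dots<n_{k+1}$. The tuple $f'(n_0,\dots,n_k)$ is a left extension of $f(n_1,\dots,n_k)$. By construction, no such extension is $\sqsubseteq f'(n_1,\dots,n_{k+1})$. So $f'$ is a counterexample for $j+1$ and $k+1$, contrary to the induction hypothesis.

For $k=1$ the statement says that $\sqsubseteq$ is a well-quasi-order. If $U$ had no finite basis, we could repeatedly pick a member that is above none of the earlier ones, contradicting this. ∎

### 3.3 Constructing the finite model

We select finite sets $S_j\subseteq A^j$ for $j\le m$. Put $S_0=\{\epsilon\}$. For each $\bar s\in S_j$ with $j<m$, choose a finite basis of $\{e\bar s:e\in A\}$. Let $S_{j+1}$ be the union of these bases.

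Next we map all short tuples into these sets. Put $h(\epsilon)=\epsilon$. For $c\in A$ choose $h(c)\in S_1$ with $h(c)\sqsubseteq c$.

To preserve equality we need some permutations of $A$. Let $\pi_\epsilon$ be the identity. If $\bar b$ has last letter $b$, let $\pi_{\bar b}$ exchange $b$ with $h(b)$ and fix everything else. For all $\bar b$ and $c$ we have
$$h(c)\sqsubseteq\pi_{\bar b}(c).\tag{3}$$
This is clear if $\pi_{\bar b}$ fixes $c$. For $c=b$ it reads $h(b)\sqsubseteq h(b)$. For $c=h(b)$ it follows from $h(h(b))\sqsubseteq h(b)\sqsubseteq b$.

**Lemma 6.** *The map $h$ extends to maps $A^j\to S_j$, for $j\le m$, such that whenever $|\bar b|<m$:*

- *(i) $h(b\bar b)=e\,h(\bar b)$ for some $e\in A$;*
- *(ii) $h(\bar bc)\sqsubseteq h(\bar b)\,\pi_{\bar b}(c)$.*

*Proof.* Both conditions hold for $\bar b=\epsilon$. Suppose that $h$ is defined on tuples of length at most $j$, where $1\le j<m$. Consider a tuple $b\bar bc$ of length $j+1$, and write $\pi=\pi_{b\bar b}$. By (i), $h(b\bar b)=e'h(\bar b)$ for some $e'$. Moreover,
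$$h(\bar bc)\sqsubseteq h(\bar b)\,\pi(c).$$
For $\bar b=\epsilon$ this is (3). Otherwise it is (ii), because then $\pi=\pi_{\bar b}$. Condition 3 in the definition of $\sqsubseteq$ gives an element $e$ with
$$e\,h(\bar bc)\ \sqsubseteq\ e'h(\bar b)\,\pi(c)\ =\ h(b\bar b)\,\pi(c).$$
Since $h(\bar bc)\in S_j$, we can take $e\,h(\bar bc)$ in the chosen basis, and hence in $S_{j+1}$. We define $h(b\bar bc)$ to be this tuple. ∎

*Proof of Theorem 2.* Let $B_0$ contain $S_1$ and the following witnesses. For each $\bar s\in S_j$ with $j<m$, and each $\psi=\exists^{\ge k}\psi'$ ranked in the pattern of $\bar s$, include $k$ elements $e$ with $r_{\psi'}(\bar se)\le r_\psi(\bar s)$. The set $B_0$ is finite.

Let $B_0\subseteq B\subseteq A$. Since $S_1\subseteq B$, the map $\pi_{\bar b}$ permutes $B$ for each tuple $\bar b$ from $B$. Define a structure $\mathfrak B$ on $B$ by
$$\bar b\in R^{\mathfrak B}\iff h(\bar b)\in R^{\mathfrak A}.$$
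If equality occurs in $\varphi$, this rule interprets it correctly. Indeed, by Lemma 6(ii) the two entries of $h(bc)$ are equal iff $h(b)=\pi_b(c)$, that is, iff $c=b$.

Let $P(\bar b)$ be the pattern of $h(\bar b)$, and let $\rho_\psi(\bar b)=r_\psi(h(\bar b))$. Conditions (suffixes) and (atoms) follow from Lemma 6(i), and (comparisons) is immediate.

For (quantifiers), let $|\bar b|<m$, let $\psi=Q\psi'$ be ranked in $P(\bar b)$, and put $\bar a=h(\bar b)$. The set
$$C=\{e\in A: r_{\psi'}(\bar ae)\le r_\psi(\bar a)\}$$
is $Q$-large in $A$. Then $C\cap B$ is $Q$-large in $B$. For $Q=\exists^{\ge k}$ this holds by the choice of $B_0$, and for $Q=\forall^{<k}$ it holds because $B\subseteq A$. Hence $\pi_{\bar b}^{-1}(C\cap B)$ is $Q$-large in $B$ as well.

Take $c$ in this set and put $e=\pi_{\bar b}(c)$. By Lemma 6(ii), $h(\bar bc)\sqsubseteq\bar ae$. So $\bar ae$ has pattern $P(\bar bc)$, which gives (a). Also
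$$\rho_{\psi'}(\bar bc)\le r_{\psi'}(\bar ae)\le r_\psi(\bar a)=\rho_\psi(\bar b),$$
which gives (b). By Lemma 4, $\mathfrak B\models\varphi$. ∎

## 4 Satisfiability

By Theorem 2, the satisfiable sentences of $\mu\mathsf C_{\sf inf}$ are recursively enumerable. For first-order sentences this would give decidability, since the unsatisfiable ones are enumerable too. With fixed points it does not.

### 4.1 Disproving decidability in $\mu\mathsf L_{\sf suf}$

**Theorem 7.** *Satisfiability is r.e.-complete for $\mu\mathsf L_{\sf suf}$, $\mu\mathsf L_{\sf inf}$ and $\mu\mathsf C_{\sf inf}$. Hardness holds already for each of the following classes:*

1. *conjunctions of a two-variable $\mathsf L_{\sf suf}$-sentence with sentences $\mathrm{WF}(W)$;*
2. *modal formulae over a single binary relation $R$, with the modalities $[R],\langle R\rangle,[\overline R],\langle\overline R\rangle$ and with unnested least fixed points only.*

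*Proof.* We prove item 1 here and derive item 2 from it in Appendix A. We reduce from Post's correspondence problem [14]. Given non-empty words $u_i,v_i\in\Gamma^*$ for $i\in I$, it asks whether $u_{i_1}\cdots u_{i_n}=v_{i_1}\cdots v_{i_n}$ for some $n\ge1$ and some indices $i_1,\dots,i_n$. Assume $I\cap\Gamma=\emptyset$.

**Two regular languages.** In a word over $I\cup\Gamma$, annotate each $I$-letter with the parity of the number of earlier $I$-letters, and treat the $\Gamma$-letters likewise. Call the annotated alphabets $I'$ and $\Gamma'$. Let $L_1$ consist of the annotated words $i_1u_{i_1}\cdots i_nu_{i_n}$ with $n\ge1$. Let $L_2$ consist of the *reversals* of the annotated words $i_1v_{i_1}\cdots i_nv_{i_n}$ with $n\ge1$.

Both languages are regular. The projections of their words to $I'$ and to $\Gamma'$ have no equal adjacent letters. The instance is solvable iff

> (∗) there are $z_1\in L_1$ and $z_2\in L_2$ such that the projections of $z_1$ to $I'$ and to $\Gamma'$ are the reversals of those of $z_2$.

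For $i=1,2$ construct a finite directed graph $(\Sigma_i,H_i)$ with a source $s_i$ and a sink $t_i$. These two vertices are labelled $\#$, and the others are labelled in $I'\cup\Gamma'$. The interiors of the walks from $s_i$ to $t_i$ should spell exactly the words of $L_i$. As inner vertices one can take the transitions of a trim automaton for $L_i$. The graph then has no loops, since no word of $L_i$ has equal adjacent letters.

**The sentence.** Unary predicates give each element $a$ exactly one *colour* $(\sigma_1(a),\sigma_2(a))\in\Sigma_1\times\Sigma_2$, whose two components have the same label. We call this the label of $a$. The binary symbols are $W_i$ and $W_{i,\eta}$, for $i=1,2$ and $\eta\in H_i$. We assert $\mathrm{WF}$ of each of them. We also assert the following, for $i=1,2$ and all elements $a,b$.

- **(A1)** Some element has $\sigma_i$-value $s_i$.
- **(A2)** If $\sigma_i(a)\ne\sigma_i(b)$, and $\sigma_i(a)=s_i$ or $\sigma_i(b)=t_i$, then $W_i(a,b)$.
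- **(A3)** For each $\eta\in H_i$: if $\sigma_i(a)\neq\sigma_i(b)$ and these are not the two ends of $\eta$ in either order, then $W_i(a,b)\vee W_{i,\eta}(a,b)$.
- **(A4)** If $a$ and $b$ have different labels, both in $I'$ or both in $\Gamma'$, then $W_1(a,b)\vee W_2(a,b)$.
- **(A5)** If $\sigma_i(a)\ne t_i$, then there is $c$ such that $\eta=(\sigma_i(a),\sigma_i(c))$ is in $H_i$ and $W_i(a,c)\wedge W_{i,\eta}(a,c)$.

These conditions are expressible in the two-variable fluted fragment, by distinguishing cases on the colour of $a$ before quantifying the second element. We show that the sentence is satisfiable iff (∗) holds.

**From (∗) to a model.** Identify the positions of $z_1$ with those of $z_2$ through the reversed projections. The domain consists of these positions and two further elements. Let $W_i$ be the strict linear order of the positions in $z_i$, with one further element first and the other last. Let $\sigma_i$ trace a walk from $s_i$ to $t_i$ that spells $z_i$.

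To obtain $W_{i,\eta}$, start with $W_i$, swap each pair of neighbours whose $\sigma_i$-values form the edge $\eta$, and then reverse the whole order. The swapped pairs are disjoint because $\eta$ is not a loop. Thus $W_{i,\eta}$ agrees with $W_i$ on the swapped pairs and is opposite to it on all other pairs. This gives (A3) and (A5). The remaining conditions are immediate.

**From a model to (∗).** By Theorem 2 we may take a finite model. Its binary relations are acyclic, so they extend to strict linear orders $<_i$ and $<_{i,\eta}$. Conditions (A1)–(A5) are positive in these relations and remain true.

Suppose that a disjunction from (A3) or (A4) applies to $(a,b)$. Then it also applies to $(b,a)$. Hence the two orders it mentions are *opposite* on $\{a,b\}$.

Divide $<_i$ into maximal intervals on which $\sigma_i$ is constant, and call these *blocks*. By (A1) and (A2), the first block has value $s_i$, and a block with value $t_i$ must be the last one. Let $a$ be the last element of a block whose value is not $t_i$, and take $c$ and $\eta$ from (A5). Since $a<_ic$, the element $a$ has an immediate successor $b$.

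Suppose that $\sigma_i(b)\ne\sigma_i(c)$. Then $a<_ib<_ic$, and $\sigma_i(b)$ is not an end of $\eta$. By (A3) we get $c<_{i,\eta}b<_{i,\eta}a$, which contradicts $a<_{i,\eta}c$. Hence $\sigma_i(b)=\sigma_i(c)$. The block values therefore form a walk from $s_i$ to $t_i$, and this walk spells some $z_i\in L_i$.

Now consider the elements with labels in $I'$. By (A4), the order $<_1$ and the reverse of $<_2$ agree on every pair of them with different labels. One order can thus be turned into the other by swapping neighbours with equal labels, so both spell the same word. Merging equal adjacent letters in this word gives the $I'$-projection of $z_1$. It also gives the reversed $I'$-projection of $z_2$. The same argument applies to $\Gamma'$, which proves (∗). ∎

These logics are closed under negation, so we obtain the following.

**Corollary 8.** *The valid sentences of $\mu\mathsf L_{\sf suf}$ are not recursively enumerable, and hence have no sound and complete effective proof system. No computable function bounds the size of smallest models of its satisfiable sentences.*

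### 4.2 Restoring decidability in $\mu\mathsf L_{\sf inf}$

Call a sentence of $\mu\mathsf L_{\sf inf}$ *tame* if all its subformulae of the form $\forall\psi$ are harmless. When fixed points are unnested, this says that no $\mu$-variable occurs under a universal quantifier inside its own definition.

Tame sentences include all first-order forward sentences and all sentences that use only greatest fixed points. They also include example 2 of the introduction, its negation, and PDL with Boolean combinations of atomic programs. The only non-tame conjuncts in Theorem 7(1) are those of the form $\mathrm{WF}(W)$.

Let $\varphi$ be a tame sentence of width $m$, with a model $\mathfrak A$ and a ranking $r$. We construct a small model of $\varphi$. In place of $\sqsubseteq$ we use an equivalence of bounded index.

**Profiles.** Define $\approx$ on $A^j$ by downward induction on $j\le m$. Two tuples are equivalent if they have the same pattern and, in case $j<m$, their one-letter left extensions realise the same $\approx$-classes. The *profile* of a tuple is the sequence of the $\approx$-classes of all its suffixes, including the tuple itself. The number of profiles is at most $m$-fold exponential in a polynomial of $|\varphi|$. By definition:

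> (†) If $\bar a$ and $\bar a'$ have the same profile and length less than $m$, then for every $e'$ there is $e$ such that $e\bar a$ and $e'\bar a'$ have the same profile.

For a profile $\kappa$ and a formula $\psi$ ranked in its pattern, let $\rho_\psi(\kappa)$ be the least value of $r_\psi$ on the tuples of profile $\kappa$. Suppose that $\kappa$ extends a profile $\kappa'$ by one letter. By (†), the tuples of profile $\kappa'$ are exactly the suffixes of that length of the tuples of profile $\kappa$. So $\rho_\psi(\kappa)=\rho_\psi(\kappa')$ whenever the latter is defined.

**The domain.** The elements of $B$ are non-empty tuples from $A$. Consider each profile $\kappa$ of tuples of length less than $m$, and each $\psi=\exists\psi'$ ranked in its pattern. Choose $\bar a$ of profile $\kappa$ with $r_\psi(\bar a)=\rho_\psi(\kappa)$. Choose $e$ with $r_{\psi'}(\bar ae)\le r_\psi(\bar a)$, and put $\bar ae$ into $B$. Add one arbitrary $1$-tuple, so that $B\neq\emptyset$. We write each $c\in B$ as $\bar a_ce_c$.

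**The tuples.** We assign a profile $\kappa(\bar b)$ to each $\bar b\in B^{\le m}$, so that $\kappa(b\bar b)$ extends $\kappa(\bar b)$. Let $\kappa(\epsilon)$ be the profile of $\epsilon$. By induction on $|\bar b|<m$, we choose for each $c\in B$ a tuple $g(\bar b,c)$ of $\mathfrak A$ with profile $\kappa(\bar b)$. We then let
$$\kappa(\bar bc)\ \text{ be the profile of }\ g(\bar b,c)\,e_c .$$

Put $g(\epsilon,c)=\epsilon$. Let $g(b\bar b,c)$ be a left extension of $g(\bar b,c)$ with profile $\kappa(b\bar b)$, which exists by (†). If some suffix of $\bar a_c$ has profile $\kappa(b\bar b)$, we choose that suffix. This is consistent, because its own suffix of length $|\bar b|$ then has profile $\kappa(\bar b)$ and was chosen as $g(\bar b,c)$. By construction, $\kappa(b\bar bc)$ extends $\kappa(\bar bc)$.

**The imitation.** Let $P(\bar b)$ be the pattern belonging to $\kappa(\bar b)$, and let $\rho_\psi(\bar b)=\rho_\psi(\kappa(\bar b))$. Interpret the relation symbols on $B$ as $P$ prescribes. Then (suffixes) and (atoms) hold.

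For (comparisons), suppose that $P(\bar b)$ records $r_{\psi'}\preceq_pr_\psi$. Take $\bar a$ of profile $\kappa(\bar b)$ that minimises $r_\psi$. Then
$$\rho_{\psi'}(\bar b)\le r_{\psi'}(\bar a)\preceq_pr_\psi(\bar a)=\rho_\psi(\bar b).$$

For (quantifiers), first let $\psi=\forall\psi'$. Every $c\in B$ satisfies (a), with $\bar a=g(\bar b,c)$ and $e=e_c$. Condition (b) is void because $\psi$ is harmless. Now let $\psi=\exists\psi'$, and take the element $c$ chosen for $\kappa(\bar b)$ and $\psi$. Then $g(\bar b,c)=\bar a_c$, which gives (a). Condition (b) follows from
$$\rho_{\psi'}(\bar bc)\le r_{\psi'}(\bar a_ce_c)\le r_\psi(\bar a_c)=\rho_\psi(\bar b).$$

By Lemma 4 we have obtained a model of $\varphi$. Searching through all structures of this size decides satisfiability in time bounded by a tower of exponentials of height $O(|\varphi|)$. Satisfiability is Tower-hard already for $\mathsf L_{\sf suf}$ [16]. We conclude:

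**Theorem 9.** *Every satisfiable tame sentence $\varphi$ of width $m$ has a model of size at most $m$-fold exponential in a polynomial of $|\varphi|$. Satisfiability of tame sentences is Tower-complete.*

## 5 Conclusions

Fixed points separate the two basic properties of the fluted and forward fragments. The finite model property holds for the full fixed-point logic, with equality and counting. Decidability fails with well-foundedness assertions, and it holds when least fixed points do not recurse through universal quantifiers.

We leave three questions open.

1. Does Theorem 9 extend to equality and counting? Its proof combines witnesses taken from different tuples, which may violate upper bounds on their number.
2. How many well-founded relations are needed in Theorem 7(1)? With two, the problem is decidable. Indeed, by Theorem 2 only finite models matter. On a finite set, well-foundedness means containment in a strict linear order, and finite satisfiability of $\mathsf{FO}^2$ with two linear orders is decidable [22].
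3. The guarded ordered logics have Craig interpolation [3]. Do their fixed-point extensions have it too?

## References

1. H. Andréka, I. Németi, J. van Benthem. Modal languages and bounded fragments of predicate logic. *J. Philos. Logic* 27, 1998.
2. V. Bárány, B. ten Cate, L. Segoufin. Guarded negation. *J. ACM* 62, 2015.
3. B. Bednarczyk, R. Jaakkola. Towards a model theory of ordered logics: expressivity and interpolation. *MFCS* 2022. arXiv:2206.11751.
4. Y. Ding. Preservation and definability for the fluted fragment. arXiv:2607.12970, 2026.
5. E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. *FOCS* 1991.
6. G. Fontaine. Continuous fragment of the mu-calculus. *CSL* 2008.
7. E. Grädel. Finite model theory and descriptive complexity. In *Finite Model Theory and Its Applications*, Springer, 2007.
8. E. Grädel, M. Otto, E. Rosen. Undecidability results on two-variable logics. *Arch. Math. Logic* 38, 1999.
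9. E. Grädel, I. Walukiewicz. Guarded fixed point logic. *LICS* 1999.
10. D. Kozen. A finite model theorem for the propositional μ-calculus. *Studia Logica* 47, 1988.
11. C. Lutz, D. Walther. PDL with negation of atomic programs. *J. Appl. Non-Classical Logics* 15, 2005.
12. C. St. J. A. Nash-Williams. On well-quasi-ordering infinite trees. *Proc. Cambridge Philos. Soc.* 61, 1965.
13. M. Otto. Two variable first-order logic over ordered domains. *J. Symb. Logic* 66, 2001.
14. E. L. Post. A variant of a recursively unsolvable problem. *Bull. Amer. Math. Soc.* 52, 1946.
15. I. Pratt-Hartmann. Fluted logic with counting. *ICALP* 2021.
16. I. Pratt-Hartmann, W. Szwast, L. Tendera. The fluted fragment revisited. *J. Symb. Logic* 84, 2019.
17. J. Rooduijn, Y. Venema. Filtration and canonical completeness for continuous modal μ-calculi. *GandALF* 2021.
18. R. S. Streett, E. A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. *Inf. Comput.* 81, 1989.
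19. K. Tamura. A small model theorem for the hybrid μ-calculus. *J. Logic Comput.* 25, 2015.
20. M. Y. Vardi. Reasoning about the past with two-way automata. *ICALP* 1998.
21. I. Walukiewicz. Monadic second-order logic on tree-like structures. *Theor. Comput. Sci.* 275, 2002.
22. T. Zeume, F. Harwath. Order-invariance of two-variable logic is decidable. *LICS* 2016.

## A Appendix for Section 4.1

### A.1 Proof of Theorem 7(2)

We transform the sentence from the proof of item 1 in two steps, each preserving satisfiability.

**Step I: removing Boolean combinations of relations.** Each constraint $\gamma$ in (A2)–(A4) has the following form: if the pair of colours of $(a,b)$ lies in a set $Z_\gamma$, then $V_\gamma(a,b)\vee V'_\gamma(a,b)$. In (A2) the symbols $V_\gamma$ and $V'_\gamma$ coincide.

Introduce a fresh binary symbol $R_\gamma$ for each $\gamma$, and a fresh binary symbol $R_{i,\eta}$ for each $i$ and $\eta$. Delete (A2)–(A4). In (A5), replace the conjunction $W_i(a,c)\wedge W_{i,\eta}(a,c)$ by $R_{i,\eta}(a,c)$. Regard each old binary symbol $W$ as an abbreviation for the union of the following sets:

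- the pairs in $R_\gamma$ with colours in $Z_\gamma$, for each $\gamma$ with $V_\gamma=W$;
- the pairs outside $R_\gamma$ with colours in $Z_\gamma$, for each $\gamma$ with $V'_\gamma=W$;
- the relation $R_{i,\eta}$, whenever $W$ is $W_i$ or $W_{i,\eta}$.

In a model of the new sentence these unions satisfy the old sentence. Conversely, given a model of the old sentence, put $R_\gamma=V_\gamma$ and $R_{i,\eta}=W_i\cap W_{i,\eta}$. Each union is then contained in the old relation of the same name, so it has no infinite path.

Rename the fresh symbols $R_1,\dots,R_n$. The formula $[W]X$ is a conjunction of formulae $\alpha\to[R_j](\beta\to X)$ and $\alpha\to[\overline{R_j}](\beta\to X)$, where $\alpha$ and $\beta$ are colours. Hence the new sentence is a conjunction of sentences $\forall\chi$ and $\exists\chi$. Each $\chi$ is a modal formula over the $R_j$ and their complements, with unnested least fixed points only.

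**Step II: passing to one relation.** We adapt the usual simulation of several modalities by one. Take a binary symbol $R$ and fresh unary symbols $M,N_1,\dots,N_n$. Let $S$ be $R$ or $\overline R$, and let $S_j$ be $R_j$ or $\overline{R_j}$ accordingly. Define a translation that commutes with all non-modal operators by
$$([S_j]\chi)^*=[R]\big(N_j\to[S](M\to\chi^*)\big),\qquad(\langle S_j\rangle\chi)^*=[R]\big(N_j\to\langle S\rangle(M\wedge\chi^*)\big).$$
Relativise the outer quantifiers to $M$, and add the conjunct $\forall(M\to\bigwedge_j\langle R\rangle N_j)$. Finally, write each outer $\forall\theta$ as $[R]\theta\wedge[\overline R]\theta$, and each outer $\exists\theta$ as $\langle R\rangle\theta\vee\langle\overline R\rangle\theta$. The result has the form required in item 2.

Given a model of the sentence from Step I, let $M$ be its domain. For each $a\in M$ and each $j$, add a new element $a_j$ to $N_j$. Let $R$ consist of the pairs $(a,a_j)$ and the pairs $(a_j,b)$ with $R_j(a,b)$. Then $\chi^*$ and $\chi$ agree on $M$, so the translation is satisfied.

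Conversely, take a model of the translation. The set $M$ is non-empty by (A1). For each $a\in M$ and each $j$, choose an $R$-successor $a_j\in N_j$ of $a$. For $a,b\in M$, put $R_j(a,b)$ iff $R(a_j,b)$.

By induction on $\chi$, each element of $M$ that satisfies $\chi^*$ under a valuation of the relation variables satisfies $\chi$ under the restriction of that valuation to $M$. The modal cases hold by the choice of $a_j$. The case of $\mu$ follows from monotonicity, by induction on the stages of the fixed point. Thus the structure on $M$ satisfies the sentence from Step I. ∎
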